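\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Ff}{F_{\rm free}}

\begin{document}
\title[Near vacuum with very soft potentials]{Global existence and thermalization near vacuum for the Boltzmann equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without angular cutoff on $\R^3$ for $-3<\gamma<-2$, a range that contains the inverse power laws with exponent $2<p<7/3$. Here dispersion is too weak to switch the collisions off, and no smallness of the data makes the collision operator a perturbation of free transport. We prove that small smooth data give global smooth solutions, provided their freely transported density is comparable to its envelope. The data may be far from local equilibrium, and their size is measured with five derivatives. The solution thermalizes along every ray $x/t=\mathrm{const}$. If its mass is finite, it converges to a free flow whose profile is, for each velocity, a Gaussian in $x$.

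The proof is based on $L^2$ estimates. It combines the monotonicity of the Fisher information for the homogeneous equation, a time-uniform Gaussian bound for that equation, and an energy hierarchy in which only the top derivative grows.
\end{abstract}
\maketitle

\section{Introduction}

The density $f(t,x,v)\ge0$ of a dilute gas, with $t\ge0$ and $x,v\in\R^3$, obeys the Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=\fin .
\end{equation}
The collision operator is
\[
Q(g,h)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,[g(v_*')h(v')-g(v_*)h(v)]\,d\sigma\,dv_*,
\]
where $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v_*'=v+v_*-v'$. We write $\theta$ for the angle between $\sigma$ and $v-v_*$.

\smallskip\noindent\textbf{Assumptions on the kernel.}
\begin{itemize}
\item $B=|v-v_*|^\gamma b(\cos\theta)$. After the usual symmetrization $b$ is supported in $\theta\le\pi/2$, and there $\sin\theta\,b(\cos\theta)$ is comparable to $\theta^{-1-2s}$ for some $s\in(0,1)$.
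\item $-3<\gamma<-2$ and $\gamma+2s>-\frac32$.
\item[(F)] For each Schwartz datum $h_0\ge0$ with finite Fisher information $I(h_0)=\int|\nabla h_0|^2/h_0$, the homogeneous equation $\partial_\tau h=Q(h,h)$ has a global solution in the Schwartz class, and $I(h(\tau))$ is non-increasing.
\end{itemize}
A repulsive force $r^{-p}$ gives $\gamma=\frac{p-5}{p-1}$ and $s=\frac1{p-1}$, so the second condition holds for $2<p<7/3$. Property (F) is the theorem of Imbert, Silvestre and Villani \cite{ISV}. They prove it when $|\gamma|\le2\sqrt{\Lambda_b}$, where $\Lambda_b$ is the constant in a functional inequality on the sphere determined by $b$. They verify this condition for the inverse power laws, using in part a numerical comparison of angular kernels.

Chaturvedi \cite{Ch21} proved that vacuum is stable for $\gamma+2s\in(0,2)$. His proof rests on the integrability in time of the collision term. Along a free trajectory this term has relative size $\eps t^{-3-\gamma}$ for data of size $\eps$. For $\gamma<-2$ its integral grows like $\eps t^{\kappa}$, where
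\[
\kappa=-2-\gamma\in(0,1).
\]
Our main result gives global existence in this regime and describes what replaces free transport. It is stated in terms of
\begin{equation}\label{lens}
F(t,\xi,w)=f\Big(t,(1+t)\xi,\ \xi+\frac w{1+t}\Big).
\end{equation}

\begin{theorem}\label{main}
Fix a kernel as above and $a,A>0$. There are $\eps_0,d_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\omega:\R^3\to(0,1]$ satisfy $|\nabla\log\omega|\le A$. Let $\fin\ge0$ be smooth, with
\begin{gather}
|\partial_{x,v}^\alpha\fin|\le A_\alpha\,\eps\,\omega(v)e^{-a|x-v|^2}\quad\text{for all }\alpha,\qquad A_\alpha\le A\ \text{ for }|\alpha|\le5,\label{upper}\\
\int\fin(x-tv,v)\,dv\ge\frac{\eps}{A(1+t)^3}\,\omega\Big(\frac x{1+t}\Big)\quad\text{for all }t\ge0,\ x\in\R^3.\label{lower}
\end{gather}
\begin{enumerate}
\item[(i)] Equation \eqref{boltz} has a global smooth solution $f\ge0$. It is unique among regular solutions, as defined in Section \ref{s.local}.
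\item[(ii)] There are Maxwellians $M_\xi(w)$, depending continuously on $\xi$ and lying in a fixed compact family, such that for all $t$ and $\xi$
\[
\Big\|\frac{F(t,\xi,\cdot)}{\eps\omega(\xi)}-M_\xi\Big\|_{L^2(e^{d_0|w|^2}dw)}\le\frac C{1+\eps\omega(\xi)t^\kappa}.
\]
\item[(iii)] Put $f_\infty(x,v)=\eps\omega(v)M_v(v-x)$. If $\omega\in L^1$, then $f(t,x+tv,v)\to f_\infty$ in $L^1(\R^6)$ as $t\to\infty$. Moreover, uniformly in $v$,
\[
\int(f_\infty-\fin)\,(1,x-v,|x-v|^2)\,dx=o(\eps\omega(v))\qquad\text{as }\eps\to0 .
\]
\end{enumerate}
\end{theorem}

So the collisions replace each spatial profile $\fin(\cdot,v)$ by the isotropic Gaussian with nearly the same mass, centre and variance. This is an effect of relative order one, however small $\eps$ is.

\begin{remark}
Typical envelopes are $\omega=\jap v^{-q}$ and $\omega=e^{-\jap v}$. The hypotheses hold for
$\fin=\eps(\varphi+c\,\omega(v)e^{-|x-v|^2})$, with $\omega$ one of these, any $0\le\varphi\in C_c^\infty(\R^6)$ and any $c>0$. Condition \eqref{lower} concerns only the density, so $\fin$ may vanish on large parts of phase space.
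\end{remark}

\begin{remark}
We do not prove global existence for \emph{all} small data. The threshold $\eps_0$ depends on the constant in \eqref{lower}, and it is not explicit. Compactly supported data are not covered.
\end{remark}

\subsection{Related works}
\begin{enumerate}
\item \textbf{Stability of vacuum.} The cutoff theory goes back to Illner and Shinbrot \cite{IS}; see \cite{BGGL} for small traveling Maxwellians. Luk \cite{Luk} treated the Landau equation for $\gamma\in(-2,0)$. Chaturvedi treated hard potentials for Landau \cite{Ch20} and moderately soft potentials for Boltzmann \cite{Ch21}. He and Li \cite{HL} studied traveling Maxwellians in the weak collision regime. In all these works the total effect of collisions is finite. The range $\gamma\in(-3,-2]$ is listed as open in \cite{HLPZ}, and we know of no earlier near-vacuum theorem for the Boltzmann equation with $\gamma<-2$.
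\item \textbf{Very soft potentials for Landau.} The closest work is that of X.~Li \cite{Li}. For the Landau equation with $\gamma\in[-3,-2]$, he proves global existence and thermalization for small data that are analytic in $v$ and are perturbed Gaussians in $x$. The picture in which each ray carries a homogeneous flow with its own clock appears there. Li points out that the natural energy estimate loses a derivative, and he uses analyticity to close it. We work in finite regularity, with a nonlocal collision operator and with no condition on the shape of the data. On the other hand, his data are localized in $x$, while ours are localized in $x-v$. Linear stability of traveling Maxwellians for very soft Landau is due to Chaturvedi and Luk \cite{CL}.
\item \textbf{The homogeneous equation.} Monotonicity of the Fisher information was discovered by Guillen and Silvestre \cite{GuS} for Landau, and was extended to Boltzmann in \cite{ISV}. Following a homogeneous solution until it nears equilibrium is the strategy of Arkeryd, Esposito and Pulvirenti \cite{AEP} for weakly inhomogeneous data.
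\item \textbf{The theory near Maxwellians.} We use the sharp estimates of Gressman--Strain \cite{GS,GS2} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY,AMUXY2}. We also use Caflisch's splitting \cite{Caf} (see also \cite{GMM}), and the exchange of weights for decay from \cite{SG}.
\end{enumerate}

\subsection{Proof strategy}
\begin{enumerate}
\item \textbf{Weak transport.} In the variables \eqref{lens}, transport has strength $(1+t)^{-2}$ and collisions have strength $(1+t)^{\kappa-1}$. Until a large fixed time the solution is almost free. Afterwards it is almost homogeneous on small cells in $\xi$.
\item \textbf{Two stages on each ray.} The ray $\xi$ has the clock $\tau\approx\eps\omega(\xi)t^\kappa$. For $\tau\le S$ we compare with the homogeneous flow, which brings the solution near a Maxwellian. For $\tau\ge S$ we linearize around the local Maxwellian.
\item \textbf{A growing top derivative.} Three $\xi$-derivatives stay bounded, by an estimate that loses one derivative through the transport term. The fourth is estimated without loss, but grows like $\tau\lesssim t^\kappa$. The two estimates close because $t^{\kappa-2}$ is integrable, that is, because $\gamma>-3$.
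\end{enumerate}

\subsection{Paper organization}
Section \ref{s.not} fixes notation, Section \ref{s.diff} describes the difficulties, and Section \ref{s.setup} sets up the equations. Sections \ref{s.tools} and \ref{s.kernel} contain the estimates on the collision operator, and Section \ref{s.hom} treats the homogeneous equation. Local existence is proved in Section \ref{s.local}. The bootstrap theorem is stated in Section \ref{s.boot} and proved in Sections \ref{s.err} and \ref{s.together}. Section \ref{s.proof} proves Theorem \ref{main}.

\section{Notations and spaces}\label{s.not}

We put $T=1+t$, $\delta=1-\kappa\in(0,1)$ and $\jap w=(1+|w|^2)^{1/2}$. In collision integrals $r$ is the relative speed, and $h_*,h',h_*'$ have their usual meaning. The constants $c,C$ depend only on the kernel, $a$ and $A$.

\textbf{Anisotropic norm.} With $\mathsf d^2=|w-w'|^2+\frac14(|w|^2-|w'|^2)^2$, the norm of \cite{GS} is
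\[
|u|_N^2=\int\jap w^{\gamma+2s}u^2\,dw+\iint_{\mathsf d\le1}(\jap w\jap{w'})^{\frac{\gamma+2s+1}2}\frac{(u(w')-u(w))^2}{\mathsf d^{3+2s}}\,dw\,dw'.
\]
It satisfies $c\|\jap w^{\gamma/2}u\|_{H^s}\le|u|_N\le C\|u\|_{H^1}$; see \cite{GS,AMUXY}. Bounded translations and dilations give equivalent norms. Since $|w-w'|\le\mathsf d$, we also have
\begin{equation}\label{mult}
|mu|_N\le C\|m\|_{W^{1,\infty}}|u|_N .
\end{equation}

\textbf{Gaussian weights.} For $d>0$ let $\phi_d=e^{d|w|^2}$, and define
\[
\|h\|_{X_d}=\|\sqrt{\phi_d}\,h\|_{L^2},\qquad\|h\|_{V_d}=|\sqrt{\phi_d}\,h|_N .
\]
The space $V_d'$ is the dual of $V_d$ for the inner product $\langle\cdot,\cdot\rangle_d$ of $X_d$. The identity $\int|\nabla u-dwu|^2=\int|\nabla u|^2+d^2|w|^2u^2+3du^2$ gives
\begin{equation}\label{hardy}
\|h\|_{V_d}+\|\jap wh\|_{X_d}\le C_d\|\nabla_wh\|_{X_d}.
\end{equation}
We fix $d_0>0$ small in terms of the kernel, $a$ and $A$. The finitely many requirements on it appear in Sections \ref{s.setup}--\ref{s.hom}. We write $X_\pm,V_\pm$ for the spaces with parameters
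\[
d_-(t)=d_0(1+T^{-\delta}),\qquad d_+(t)=d_0(3+T^{-\delta}).
\]
Then
\begin{equation}\label{pm}
\|h\|_{X_-}+\|h\|_{V_-}+\|h\|_{V_-'}\le C\|h\|_{V_+}.
\end{equation}
As in \cite{Ch21}, the decrease of the weight absorbs a loss of one moment:
\begin{equation}\label{absorb}
2\langle R,h\rangle_{d_\pm}+\dot d_\pm\big\||w|h\big\|_{X_\pm}^2\le CT^{-1-\delta}\|h\|_{X_\pm}^2+CT^{1+\delta}\|\jap w^{-1}R\|_{X_\pm}^2 .
\end{equation}

\textbf{Maxwellians.} We put $U[g]=\int g\,(1,w,|w|^2)\,dw$, and $M[g]$ is the Maxwellian with these moments. For a Maxwellian $M$ let
\[
\cL_Mh=Q(M,h)+Q(h,M),\qquad L_Mu=-M^{-1/2}\cL_M(M^{1/2}u).
\]
The orthogonal projection of $L^2$ onto the span of $M^{1/2}(1,w,|w|^2)$ is denoted by $P$.

\section{Technical difficulties}\label{s.diff}
\begin{enumerate}
\item \textbf{Infinitely many collision times.} A Gr\"onwall coefficient coming from $Q$ must be integrable in the clock $\tau$. Since $\gamma+2s<0$, there is no spectral gap. We obtain decay in $X_-$ from dissipation in $V_+$, through \eqref{pm}.
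\item \textbf{The symmetrizer varies with $\xi$.} The operator $\cL_M$ is symmetric in $L^2(M^{-1})$. The solution need not lie in this space, and transport acting on $M$ costs three moments. Lemma \ref{linear} splits the solution in two and puts this error into a component with a fixed, weaker weight. The price is growth of the undamped modes, which we can afford at top order.
\item \textbf{The weight must be chosen first.} The size of the neighborhood of equilibrium depends on $d_0$, and the entry time $S$ depends on that size. So we need a Gaussian bound for the homogeneous flow that is uniform in time. This is Proposition \ref{hom}.
\end{enumerate}

\section{Set-up for the energy estimates}\label{s.setup}

The change of variables \eqref{lens} preserves Lebesgue measure. Since $Q$ commutes with translations and is homogeneous of degree $3+\gamma$, equation \eqref{boltz} becomes
\begin{equation}\label{Feq}
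\partial_tF+T^{-2}w\cdot\nabla_\xi F=T^{\kappa-1}Q(F,F),
\end{equation}
with $Q$ acting in $w$. Free transport corresponds to
$\Ff=\fin(\xi-tw/T,\ \xi+w/T)$. By \eqref{upper} and \eqref{lower}, for all $t\ge0$ and $|\alpha|\le5$,
\begin{equation}\label{free}
|\partial_{\xi,w}^\alpha\Ff|\le C\eps\omega(\xi)e^{-a|w|^2/2},\qquad\int\Ff\,dw\ge A^{-1}\eps\omega(\xi).
\end{equation}
A non-negative function satisfies $|\nabla h(w)|^2\le Ch(w)\sup_{B(w,1)}(|\nabla h|+|\nabla^2h|)$. Hence every $\Ff(t,\xi,\cdot)/(\eps\omega(\xi))$ belongs to
\[
\cG=\Big\{h\ge0\text{ Schwartz}:\ \int h\ge A^{-1},\quad I(h)+\int h\,e^{a|w|^2/4}\le A'\Big\}
\]
for a fixed $A'$. Functions in $\cG$ are bounded in $L^3$, so their temperatures are bounded below. Fix $c_0>0$ and a compact family $\cM$ of Maxwellians containing every $M$ with $|U[M]-U[h]|\le c_0$ for some $h\in\cG$. We require $5d_0<a$, and that every $M\in\cM$ decay faster than $e^{-6d_0|w|^2}$.

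For a centre $\xi_0\in\R^3$ and a cell size $\eta\in(0,1]$, put
\[
g(t,z,w)=\frac{F(t,\xi_0+\eta z,w)}{\eps\omega(\xi_0)},\qquad\lambda(t)=\eps\omega(\xi_0)T^{\kappa-1},\qquad\cT=\partial_t+\eta^{-1}T^{-2}w\cdot\nabla_z .
\]
With $U=U[g]$, $M=M[g]$ and $k=g-M$, we have
\begin{gather}
\cT g=\lambda Q(g,g),\label{geq}\\
\partial_tU=-\eta^{-1}T^{-2}\int(w\cdot\nabla_zg)\,(1,w,|w|^2)\,dw,\label{Ueq}\\
\cT k=\lambda\big(\cL_Mk+Q(k,k)\big)-\cT M,\qquad U[k]=0.\label{keq}
\end{gather}
Let $B_\rho=\{|z|<\rho\}$, and fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Below $\nabla=\nabla_z$, and $H^mX$ is the Sobolev space in $z$ with values in $X$. Later we will fix a large time $t_0$ and write $T_0=1+t_0$.

\section{Known estimates and a Povzner inequality}\label{s.tools}

\begin{lemma}\label{known}
Let $d$ lie in a compact subset of $(0,\infty)$, and let $M\in\cM$.
\begin{enumerate}
\item[(i)] \cite{GS,AMUXY,AMUXY2} $\ \|Q(g,h)\|_{V_d'}\le C\|g\|_{X_d}\|h\|_{V_d}$.
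\item[(ii)] \cite{GS,AMUXY} $\ \int uL_Mu\ge c|u-Pu|_N^2$.
\item[(iii)] \cite{GS2} If $G\ge0$, $\int G\ge A_1^{-1}$ and $\|G\|_{X_d}\le A_1$, then, with constants depending on $A_1$,
\[
\iiint BG_*(u'-u)^2\ge c|u|_N^2-C\int\jap w^{\gamma+2s}u^2 .
\]
\item[(iv)] \cite{ADVW} $\ \iiint BG_*(u'^2-u^2)=C_B\iint G_*r^\gamma u^2$. For fixed $w_*$ and $\sigma$, the map $w\mapsto w'$ has Jacobian comparable to $1$, and $|w'-w_*|$ is comparable to $r$.
\end{enumerate}
\end{lemma}

Part (i) is where $\gamma+2s>-\frac32$ enters. The references state (i) and (ii) for the standard Maxwellian; the general case follows by translation and dilation. Part (iii) is proved for any $G$ that keeps a definite mass in a fixed ball after a thin tube is removed. Our hypotheses imply this by Cauchy--Schwarz.

The next lemma is a variant of the Povzner inequalities (compare \cite{Bob}). For $n\in[8,\infty]$, $\nu\ge0$ and $y\ge0$, put
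\[
e_n(y)=\Big(1+\frac yn\Big)^n,\qquad\Phi(y)=\frac{e_n(y)}{(1+\nu(1+y)^{-2})^2},\qquad\Psi=\chi\Phi,\qquad\beta=\Big(1+\frac yn\Big)^{-1}.
\]
Here $e_\infty(y)=e^y$, and $0\le\chi\le1$ is smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Direct differentiation gives the following facts, uniformly in $n$ and $\nu$.
\begin{itemize}
\item $\log\Phi$ is concave, and $\beta\le(\log\Phi)'\le2\beta$ for $y\ge8$.
\item $|\Phi^{(j)}|+|\Psi^{(j)}|\le C\beta^j\Phi$ for $j=1,2$.
\item The functions $\beta\Phi$, $\beta^2\Phi$ and $\Phi/(1+y)$ are non-decreasing.
\item $\Phi(y+y_*)\le16e_n(y_*)\Phi(y)$ for $y_*\le y$.
\end{itemize}
For a collision write $y=|v|^2$, $y_*=|v_*|^2$, and so on. Put $m=\beta(y)y$, which is comparable to $\min(y,n)$. Integrating first in the azimuth $\varphi$, define
\[
J=\int b\,\big(\Phi(y')-\Phi(y)\big)\,d\sigma,\qquad J_*=\int b\,\big(\Psi(y_*')-\Psi(y_*)\big)\,d\sigma .
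\]

\begin{lemma}\label{povz}
There are $Y,n_0$ such that for $y\ge Y$, $n\ge n_0$ and $\nu\ge0$:
\begin{enumerate}
\item[(a)] if $y_*\le\frac1{16}$, both $J$ and $J+J_*$ are at most $-cm^s\Phi(y)$;
\item[(b)] if $y_*\le y$, both $J$ and $J_*$ are at most $Cm^se_n(y_*)\Phi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\Delta:=y'-y=y_*-y_*'=-\sin^2\tfrac\theta2\,(y-y_*)+\sin\theta\,|v\wedge v_*|\cos\varphi .
\]

(a) By concavity, $\Phi(y')\le\Phi(y)e^{p\Delta}$ with $p\in[\beta,2\beta]$. The mean of $e^{x\cos\varphi}$ is at most $e^{x^2/4}$. So the mean of $e^{p\Delta}$ over $\varphi$ is at most
\[
\exp\big(-p\sin^2\tfrac\theta2\,(y-y_*-pyy_*)\big)\le\exp\big(-\tfrac m2\sin^2\tfrac\theta2\big).
\]
Integrating in $\theta$ gives the bound for $J$. Next, $\Psi(y_*)=0$, and $\Psi(y_*')\ne0$ forces $1\le y_*'\le C\theta^2y$. Since $y_*'\le y+y_*$ and $\Phi/(1+y)$ is non-decreasing, $\Psi(y_*')\le C\theta^2\Phi(y)$. Thus $J_*\le C\Phi(y)$, which is absorbed when $Y$ and $n_0$ are large.

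(b) For $\theta\ge m^{-1/2}$, bound $\Phi(y')$ and $\Psi(y_*')$ by $\Phi(y+y_*)$. These angles have $b$-measure at most $Cm^s$. For $\theta\le m^{-1/2}$ we have $\beta|\Delta|\le1+\sqrt{\beta y_*}$, where $\beta=\beta(y)$. By Taylor's formula and the monotonicity of $\beta^j\Phi$, the azimuthal mean of either increment is at most
\[
C\theta^2m\,(1+\beta y_*)\,e^{2\sqrt{\beta y_*}}\,\Phi(y)\le C\theta^2m\,e_n(y_*)\Phi(y).
\]
Here we used $\beta(y)y_*\le\log e_n(y_*)$. Finally, $\int_{\theta\le m^{-1/2}}b\,\theta^2m\,d\sigma\le Cm^s$.
\end{proof}

\section{Estimates involving the Boltzmann kernel}\label{s.kernel}

In this section $d\in[d_0,4d_0]$.

\begin{lemma}\label{coer}
If $G\ge0$, $\int G\ge A_1^{-1}$ and $\|G\|_{X_d}\le A_1$, then, with constants depending on $A_1$,
\[
\langle Q(G,h),h\rangle_d\le-c\|h\|_{V_d}^2+C\|h\|_{X_d}^2 .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_d$ and $u=\sqrt\phi\,h$. The left side equals $\iiint BG_*h(\phi'h'-\phi h)$, and
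\begin{equation}\label{ident}
2h(\phi'h'-\phi h)=-\phi'(h'-h)^2+(u'^2-u^2)+u^2(\phi'/\phi-1).
\end{equation}
Let $\varrho=|w'-w|$, and split $B=B^{\rm n}+B^{\rm f}$ according to $\varrho\le1$ or $\varrho>1$. Then
\[
\int B^{\rm f}d\sigma\le Cr^{\gamma+2s}\mathbf 1_{r\ge1},\qquad\int B^{\rm n}\varrho^2d\sigma\le Cr^\gamma\min(r^2,r^{2s}).
\]
Put $\Lambda(w)=\int G_*e^{C|w_*|}r^\gamma(1+r)^{2s}dw_*$. Lemma \ref{known}(iv) gives
\[
\iiint B^{\rm f}G_*(u^2+u'^2)+\Big|\iiint B^{\rm n}G_*(u'^2-u^2)\Big|\le C\int\Lambda u^2 .
\]
By conservation of energy, $\phi'/\phi=\phi_*/\phi_*'$. Expand this in $w_*'-w_*$, whose length is $\varrho$ and whose azimuthal mean has length $\varrho^2/r$. We obtain
\[
\Big|\iint B^{\rm n}G_*(\phi'/\phi-1)\,d\sigma\,dw_*\Big|+\iint B^{\rm n}G_*\big(\sqrt{\phi'/\phi}-1\big)^2d\sigma\,dw_*\le C\Lambda .
\]
Since $u'-u=\sqrt{\phi'}(h'-h)+u(\sqrt{\phi'/\phi}-1)$, Lemma \ref{known}(iii) now yields
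\begin{equation}\label{diss}
\iiint B^{\rm n}G_*\phi'(h'-h)^2\ge c|u|_N^2-C\int(\Lambda+\jap w^{\gamma+2s})u^2 .
\end{equation}
So the contribution of $B^{\rm n}$ is at most $-c|u|_N^2+C\int(1+\Lambda)u^2$.

For $B^{\rm f}$ we drop the loss term. The gain term equals $\iiint B^{\rm f}(\sqrt\phi\,G)_*\,u\,u'\,(\phi_*')^{-1/2}$. By Cauchy--Schwarz and the pre-post collisional change of variables, it is at most $C\|G\|_{X_d}\|u\|_{L^2}^2$.

It remains to bound $\int\Lambda u^2$. The part of $\Lambda$ with $r\ge1$ is bounded. By Young's inequality and $\gamma+2s>-\frac32$, the other part times $\jap w^{-\gamma}$ is bounded in $L^q$ for some $q>\frac3{2s}$. The Sobolev inequality gives $\int\Lambda u^2\le\epsilon|u|_N^2+C_\epsilon\|u\|_{L^2}^2$ for every $\epsilon>0$.
\end{proof}

\begin{lemma}\label{gain}
We have $\|Q(h,G)\|_{V_d'}\le C\|\jap w^{-2}h\|_{X_d}\|G\|_{V_{5d_0}}$. In particular,
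\begin{equation}\label{both}
\|Q(G,h)\|_{V_d'}+\|Q(h,G)\|_{V_d'}\le C\|G\|_{V_{5d_0}}\|h\|_{V_d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_j=h\mathbf 1_{j\le|w|<j+1}$. It suffices to prove
$\|Q(h_j,G)\|_{V_d'}\le Ce^{-cj^2}\|h_j\|_{X_d}\|G\|_{V_{5d_0}}$, and by Lemma \ref{known}(i) we may assume $j\ge30$. Split $G=G_1+G_2$ smoothly, with $G_1$ supported in $|w|\le j/100$ and $G_2$ in $|w|\ge j/200$. By \eqref{mult}, $\|G_2\|_{V_d}\le Ce^{-cj^2}\|G\|_{V_{5d_0}}$, and Lemma \ref{known}(i) handles $G_2$.

Since $\theta\le\pi/2$, we have $|w'|\le|w|+r/\sqrt2$. So $Q(h_j,G_1)$ is supported in $|w|\le3j/4$. Let $\tilde\chi$ be a smooth cutoff equal to $1$ on this ball and supported in $|w|\le4j/5$. For a test function $\psi$,
\[
\langle Q(h_j,G_1),\psi\rangle_d=\langle Q(h_j,G_1),\tilde\chi\phi_{d/2}\psi\rangle_{d/2}.
\]
Apply Lemma \ref{known}(i) with parameter $d/2$, together with
\[
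\|h_j\|_{X_{d/2}}\le e^{-dj^2/4}\|h_j\|_{X_d},\qquad\|\tilde\chi\phi_{d/2}\psi\|_{V_{d/2}}\le Cje^{4dj^2/25}\|\psi\|_{V_d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{tail}
If $d_0$ is small enough, there is a function $0\le\mathsf A\in C_c^\infty(\R^3_w)$ such that
\[
\langle(\cL_M-\mathsf A)h,h\rangle_d\le-c\|h\|_{V_d}^2\qquad\text{for all }M\in\cM .
\]
\end{lemma}

\begin{proof}
Use \eqref{ident} with $G=M$ and the full kernel. By Lemma \ref{known}(iv), the middle term contributes at most $C\int\jap w^\gamma u^2$. The last term contributes a multiple of $\int Wu^2$, where $W=\iint BM_*(\phi'/\phi-1)\,d\sigma\,dw_*$.

We apply Lemma \ref{povz} in the variable $v=\sqrt d\,w$, with $n=\infty$ and $\nu=0$. Let $y\ge Y$. Partners with $y_*\le\frac1{16}$ contribute at most $-cy^s|w|^\gamma$ to $W$. Those with $\frac1{16}<y_*\le y/4$ contribute at most
\[
Cy^s|w|^\gamma\int_{y_*>1/16}M_*e^{y_*}\,dw_* .
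\]
These two constants do not depend on $d$, and the last integral tends to $0$ with $d_0$. For the remaining partners, and for all partners when $y\le Y$, Taylor's formula gives $|\int b(\phi'/\phi-1)d\sigma|\le C(r+r^2)e^{C(y+y_*)}$. Their contribution is $O(e^{-c|w|^2})$. Hence, for small $d_0$ and some $R$,
\[
2\langle Q(M,h),h\rangle_d\le-\iiint B^{\rm n}M_*\phi'(h'-h)^2-c\int\jap w^{\gamma+2s}u^2+C\int_{|w|\le R}u^2 .
\]
Keep a small fraction of the first term and apply \eqref{diss}, in which now $\Lambda\le C\jap w^{\gamma+2s}$. This gives the claim for $Q(M,h)$. For $Q(h,M)$ use Lemma \ref{gain} and
$\|\jap w^{-2}h\|_{X_d}\le\epsilon\|h\|_{V_d}+C_\epsilon\|h\|_{L^2(|w|\le R_\epsilon)}$.
\end{proof}

The following is our main linear estimate. In it $(X,V)$ is either $(X_+,V_+)$ or $(X_-,V_-)$, and all norms include $L^2$ in $z$.

\begin{lemma}\label{linear}
Let $t_1\ge t_0$ and $\Theta(t)=1+\int_{t_1}^t\lambda$. Let $M(t,z)\in\cM$ for $|z|\le2$, with moments $U$ satisfying
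\begin{equation}\label{slow}
|\partial_tU|+\eta^{-1}T^{-2}|\nabla U|\le T_0^\delta T^{-2}.
\end{equation}
Suppose that $h$ is supported in $B_2$, has locally bounded norms in $X$ and $V$, and solves
\[
\cT h=\lambda(\cL_Mh+R_1)+R_2 .
\]
Put
\[
\mathcal R(t)=\|h(t_1)\|_X^2+\int_{t_1}^t\Big(\lambda\|R_1\|_{V'}^2+T^{1+\delta}\|\jap w^{-1}R_2\|_X^2\Big).
\]
Then
\begin{equation}\label{lin1}
\Theta(t)^{-1}\|h(t)\|_X^2+\int_{t_1}^t\lambda\Theta^{-2}\|h\|_V^2\le C\mathcal R(t).
\end{equation}
If in addition $U[h]=0$ for all $(t,z)$, then
\begin{equation}\label{lin2}
\|h(t)\|_X^2+\int_{t_1}^t\lambda\|h\|_V^2\le C\mathcal R(t).
\end{equation}
The same holds for functions of $(t,w)$ alone, with $\cT=\partial_t$.
\end{lemma}

\begin{proof}
Extend $M$ to all $z$ by composing with the projection onto $\overline{B_2}$. Let $u$ solve
\[
\cT u+\lambda(L_M+\mathsf A)u=\lambda\mathsf AM^{-1/2}h,\qquad u(t_1)=0 .
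\]
By Lemma \ref{known}, the form of $L_M$ is bounded on $L^2\cap N$ and coercive modulo $L^2$. So J.-L.~Lions' theorem provides $u$, and mollification in $z$ justifies the energy identities below. The function $h_1=h-\sqrt M\,u$ and $u$ satisfy
\begin{align*}
\cT h_1&=\lambda(\cL_M-\mathsf A)h_1+\lambda R_1+R_2-u\,\cT\sqrt M,\\
\cT u&=-\lambda L_Mu+\lambda\mathsf AM^{-1/2}h_1 .
\end{align*}
The weights in both energy estimates are independent of $z$, so transport drops out. By \eqref{slow}, $\|u\,\cT\sqrt M\|_X\le CT_0^\delta T^{-2}\|u\|$, where $\|u\|$ is the plain $L^2$ norm. Lemma \ref{tail}, \eqref{absorb} and Lemma \ref{known}(ii) give
\begin{align*}
\frac d{dt}\|h_1\|_X^2+c\lambda\|h_1\|_V^2&\le C\dot{\mathcal R}+CT^{-1-\delta}\|h_1\|_X^2+CT_0^\delta T^{-2}\|u\|\,\|h_1\|_X,\\
\frac d{dt}\|u\|^2+c\lambda|u-Pu|_N^2&\le C\lambda\|h_1\|_V\|Pu\|+C\lambda\|h_1\|_V^2 .
\end{align*}
Let $E=\|h_1\|_X^2+c_1\Theta^{-1}\|u\|^2$. Differentiating $\Theta^{-1}$ produces the good term $c_1\lambda\Theta^{-2}\|u\|^2$, and
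\[
Cc_1\lambda\Theta^{-1}\|h_1\|_V\|Pu\|\le\tfrac12c_1\lambda\Theta^{-2}\|u\|^2+Cc_1\lambda\|h_1\|_V^2 .
\]
For small $c_1$ we conclude that
\[
\dot E+c\lambda\big(\|h_1\|_V^2+\Theta^{-2}|u|_N^2\big)\le C\dot{\mathcal R}+C\big(T^{-1-\delta}+T_0^\delta T^{-2}\Theta^{1/2}\big)E .
\]
Since $\Theta\le CT^\kappa$, the coefficient of $E$ has bounded integral on $[t_0,\infty)$. By \eqref{mult}, $\|h\|_X\le\|h_1\|_X+C\|u\|$ and $\|h\|_V\le\|h_1\|_V+C|u|_N$. Gr\"onwall's lemma gives \eqref{lin1}.

If $U[h]=0$, then $U[\sqrt Mu]=-U[h_1]$, and so $\|Pu\|\le C\|h_1\|_V$. The same argument with $E=\|h_1\|_X^2+c_1\|u\|^2$ gives \eqref{lin2}.
\end{proof}

\section{The homogeneous equation}\label{s.hom}

\begin{proposition}\label{hom}
There is $d_1>0$ such that every homogeneous solution $h$ with datum in $\cG$ satisfies $\sup_\tau\|h(\tau)\|_{X_{d_1}}\le C$. For each $\delta_1>0$ there is $S\ge1$, independent of the datum, such that
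\[
\|h(\tau)-M[h(0)]\|_{X_{d_1}}\le\delta_1\qquad\text{for }\tau\ge S .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Gaussian moments.} For small $d$, let $\tilde h(v)=d^{-3/2}h(v/\sqrt d)$. After a linear change of time it solves the same equation. The conservation laws, (F) and the Sobolev inequality give
\[
c\le\int\tilde h\le C,\qquad\int|v|^2\tilde h\le Cd,\qquad\|\tilde h\|_{L^3}\le C/d .
\]
By H\"older's inequality, for any set $E$,
\begin{equation}\label{holder}
\int_E\tilde h_*\,r^{-\kappa}dv_*\le Cd^{-\kappa/2}\Big(\int_E\tilde h\Big)^{1-\kappa/2}.
\end{equation}
Fix a finite $n\ge n_0$. The quantity $Z(\tau)=\int\tilde h\,(\chi e_n)(|v|^2)$ is finite and continuous. Suppose that $Z\le Z_0\le1$ on $[0,\tau_1]$.

We use the weight $\psi=\Psi(|v|^2)$ with $\nu=c_1(\tau_1-\tau)$. Such weights, which depend on the time left, are familiar from subgeometric ergodicity \cite{DFG}. We have
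\[
\frac d{d\tau}\int\tilde h\psi=\int\tilde h\,\partial_\tau\psi+\iint_{y_*\le y}\tilde h\tilde h_*\,r^\gamma\int b\,(\psi'+\psi_*'-\psi-\psi_*)\,d\sigma,
\]
and $\partial_\tau\psi\le2c_1(1+y)^{-2}\psi$. By Taylor's formula, the angular integral is bounded by $Cr^2\sup_{B(v,r)}|\nabla^2\psi|$. Put $\epsilon=\delta/24$ and consider four regions.
\begin{itemize}
\item $y\le Y$. Pairs with $y<\frac12$ contribute nothing, and the set $y\ge\frac12$ has mass at most $Cd$. By \eqref{holder} and the Taylor bound, this region contributes at most $Cd^{1/2}(1+\nu)^{-2}$, including its share of $\partial_\tau\psi$.
\item $y\ge Y$ and $y_*\le\frac1{16}$. These partners have mass at least $c$ when $d$ is small. By Lemma \ref{povz}(a), they contribute at most $-c\int_{y\ge Y}\tilde h\psi\,m^sy^{\gamma/2}$.
\item $y\ge Y$, $y_*>\frac1{16}$ and $r\ge\epsilon|v|$. By Lemma \ref{povz}(b), the contribution is at most $C(Z_0+d)\int_{y\ge Y}\tilde h\psi\,m^sy^{\gamma/2}$.
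\item $y\ge Y$ and $r<\epsilon|v|$. The Taylor bound is $Cr^2y\,e_n(y)^{\delta/8}\psi$. The partners have $y_*\ge y/2$, so their mass is at most $\min(Cd,e_n(y)^{-1/2})$. By \eqref{holder}, the contribution is at most
\[
Cd^{\delta/2}\int_{y\ge Y}\tilde h\psi\,y\,e_n(y)^{-\delta/8}\le Cd^{\delta/2}\int_{y\ge Y}\tilde h\psi\,y^{-2},
\]
after increasing $n_0$ if necessary.
\end{itemize}
Since $m^sy^{\gamma/2}\ge y^{-2}$ for $y\ge Y$, the second region dominates all other terms with $y\ge Y$ when $Z_0$, $c_1$ and $d$ are small. Integrating in time, we get
\[
Z(\tau_1)\le Z(0)+Cd^{1/2}/c_1 .
\]
Also $Z(0)\to0$ as $d\to0$, uniformly in $n$ and in the datum. We fix $d$ so that the right side is below $Z_0/2$. By continuity, $Z\le Z_0$ for all time. Letting $n\to\infty$, we obtain $\sup_\tau\int h\,e^{d|w|^2}\le C$.

\emph{Step 2: relaxation.} The solution stays in
\[
\mathcal K=\Big\{h\ge0:\ \int h\ge A^{-1},\quad I(h)\le A',\quad\int h\,e^{d|w|^2}\le C\Big\}.
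\]
Take $d_1\le d/3$, so small that the $M[h]$ with $h\in\mathcal K$ form a compact subset of $X_{d_1}$. On $\mathcal K$ the function $\sqrt h$ is bounded in $H^1$, and
$\int_Eh^2\phi_{d_1}\le\|h\|_{L^3}^{3/2}(\int_Eh\phi_{2d_1})^{1/2}$. Hence $\mathcal K$ is compact in $X_{d_1}$.

The relative entropy $H(h\,|\,M[h])$ is continuous on $\mathcal K$, and the entropy production is lower semicontinuous by Fatou's lemma. Both vanish only at Maxwellians. So there is $\epsilon_1>0$ such that $H<\epsilon_1$ implies $\|h-M[h]\|_{X_{d_1}}\le\delta_1$, and the entropy production has a positive minimum on $\{H\ge\epsilon_1\}$. The $H$-theorem gives $S$.
\end{proof}

Our last requirement on $d_0$ is $5d_0\le d_1$.

\section{Local existence}\label{s.local}

In this section $\eta=1$. Put
\[
\|F\|_m(t)=\sup_{\xi_0}\sum_{|\alpha|\le m}\|\partial_{z,w}^\alpha g(t)\|_{L^2(B_1;X_+)} .
\]
A solution $F\ge0$ of \eqref{Feq} is \emph{regular} if, on compact time intervals, all $\|F\|_m$ are bounded and $(\eps\omega(\xi))^{-1}\int F\,dw$ has a positive lower bound. Since $\omega$ varies by bounded factors on unit balls, replacing $B_1$ by $B_2$ gives an equivalent norm.

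\begin{proposition}\label{local}
There is a unique maximal regular solution, defined on an interval $[0,t_{\max})$.
\begin{enumerate}
\item[(a)] Given $t_0$, for small $\eps$ we have $t_{\max}>t_0$, and $\|F-\Ff\|_4\le C(t_0)\eps^{1/2}$ on $[0,t_0]$.
\item[(b)] If $t_{\max}<\infty$, then either the lower bound on $(\eps\omega)^{-1}\int F\,dw$ degenerates as $t\to t_{\max}$, or
\[
\sup_{\xi_0}\Big(\sup_{t<t_{\max}}\|g\|_{H^3(B_1;X_+)}^2+\int_0^{t_{\max}}\lambda\|g\|_{H^3(B_1;V_+)}^2\Big)=\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the linear equation $\cT g=\lambda Q(G,g)$, where $G$ satisfies the hypotheses of Lemma \ref{coer} at each point. For a derivative $\partial$ in $(z,w)$, that lemma and \eqref{absorb} give
\begin{multline}\label{locest}
\frac d{dt}\|\zeta\partial g\|_{L^2X_+}^2+c_G\lambda\|\zeta\partial g\|_{L^2V_+}^2\le C\|\partial g\|_{L^2(B_2;X_+)}^2+C\|\zeta[\partial,w\cdot\nabla]g\|_{L^2X_+}^2\\
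+C_G\lambda\big(\|\zeta\partial g\|_{L^2X_+}^2+\|\zeta\mathcal C\|_{L^2V_+'}^2\big).
\end{multline}
Here $\mathcal C=\partial Q(G,g)-Q(G,\partial g)$ is a sum of terms $Q(\partial'G,\partial''g)$ in which $\partial'$ has positive order. We use Lemma \ref{known}(i), \eqref{hardy} and $H^2_z\subset L^\infty_z$. If $\partial$ has order at most $5$, the norm of $\zeta\mathcal C$ is at most $C\|G\|_5\|g\|_5$. If it has order $m\ge6$, the bound is $C(\|G\|_m\|g\|_{m-1}+\|G\|_{m-1}\|g\|_m)$.

The linear problem is solved by Lions' theorem for data with compact support in $\xi$, and then in general by \eqref{locest}. It preserves positivity: we have $\langle Q(G,g_+),g_-\rangle_{d_+}\ge0$, so Lemma \ref{coer} applies to $g_-$.

Now iterate $\cT g^{n+1}=\lambda Q(g^n,g^{n+1})$. By \eqref{locest}, the norms $\|F^n\|_5$ are bounded for a time that depends only on the initial norm and the lower bound on the mass. That lower bound persists because $\int Q(g^n,g^{n+1})\,dw=0$. The higher norms obey linear inequalities, so they are bounded on the same interval. The difference $e^n=g^{n+1}-g^n$ solves $\cT e^n=\lambda(Q(g^n,e^n)+Q(e^{n-1},g^n))$. So the iteration contracts in $\|\cdot\|_0$ for a short time, and the same estimate gives uniqueness.

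(a) On $[0,t_0]$ we have $\lambda\le\eps$. As long as the mass is at least $(2A)^{-1}\eps\omega$, inequality \eqref{locest} gives $\|F\|_5\le C(t_0)$ for small $\eps$. Put $e=g-g_{\rm free}$, so that $\cT e=\lambda Q(g,g)$. For $\partial$ of order at most $4$, we have $|\langle\zeta\partial Q(g,g),\zeta\partial e\rangle|\le C(t_0)$ by Lemma \ref{known}(i) and \eqref{hardy}. Hence $\|F-\Ff\|_4^2\le C(t_0)\eps$. By \eqref{free}, this improves the bound on the mass.

(b) Suppose that neither alternative holds. We bound all $\partial_w^\beta\partial_z^\alpha g$ in $L^\infty_tL^2X_+$, and in $L^2(\lambda\,dt;L^2V_+)$, by induction on $(|\beta|,|\alpha|)$ in lexicographic order. Use \eqref{locest} with $G=g$. The commutator with transport has fewer $w$-derivatives, so it is known. The term $Q(\partial g,g)$ of $\mathcal C$ is linear in $\zeta\partial g$, with the integrable coefficient $\lambda\|g\|_{L^\infty V_+}^2$. All other terms of $\mathcal C$ are known:
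\begin{itemize}
\item if $\beta=0$ and $|\alpha|=m\ge4$, they are bounded by $C\|g\|_{H^{m-1}X_+}\|g\|_{H^{m-1}V_+}$;
\item if $\beta\ne0$, both factors come earlier in the order, and one has fewer $w$-derivatives and can be put in $L^\infty_z$.
\end{itemize}
Apply Gr\"onwall's lemma in each cell, and then again to the supremum over cells. Thus $\|F\|_5$ stays bounded and the solution extends, a contradiction.
\end{proof}

\section{Bootstrap assumptions and the bootstrap theorem}\label{s.boot}

We choose parameters in the order
\[
\delta_1\ \text{small},\qquad S,\qquad K\ \text{large},\qquad\eta\ \text{small},\qquad t_0\ \text{large},\qquad\eps\ \text{small}.
\]
The number $S$ is given by Proposition \ref{hom}. Constants $C$ depend on none of these parameters, and $C_S$ may depend on $\delta_1$ and $S$. We always assume $K\eta\le\delta_1$, $\eta S\ll1$ and $\eps T_0^\kappa\le1$.

For each centre put
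\[
\tau(t)=\int_{t_0}^t\lambda,\qquad\Theta=1+(\tau-S)_+\le CT^\kappa,
\]
and let $t_S$ be the time at which $\tau=S$. On a time interval $I$, define
\[
\|h\|_{Z^m_\pm}^2=\sup_I\|h\|_{H^mX_\pm}^2+\int_I\lambda\|h\|_{H^mV_\pm}^2\,dt .
\]
The bootstrap assumptions are the following, for every $\xi_0$, with norms over $B_1$ and $I=[t_0,t]$:
\begin{gather}
|U(t,0)-U[g_{\rm free}(t_0,0)]|\le c_0/2,\label{B0}\\
\|\nabla U(t)\|_{H^2}\le K\eta,\label{B1}\\
\|\nabla k\|_{Z^2_+}+\|\Theta\nabla k\|_{Z^1_-}\le K\eta,\label{B2}\\
\Theta(t)^{-2}\|\nabla^4g(t)\|_{L^2X_-}^2+\Theta(t)^{-1}\int_{t_0}^t\lambda\Theta^{-2}\|\nabla^4g\|_{L^2V_-}^2\le(K\eta)^2 .\label{B3}
\end{gather}

\begin{theorem}\label{boot}
The parameters can be chosen so that the following holds. If the regular solution satisfies \eqref{B0}--\eqref{B3} for $t\in[t_0,t_{\rm boot})$, then it satisfies them on that interval with $c_0/4$ in place of $c_0/2$ and $K/2$ in place of $K$.
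\end{theorem}

\section{Error estimates for the global problem}\label{s.err}

We work under the hypotheses of Theorem \ref{boot}, with a fixed centre $\xi_0$. For centres within distance $2\eta$, the values of $\omega$, $\lambda$ and $\tau$ agree up to a factor $1+O(\eta)$. Since $\eta S\ll1$, their functions $\Theta$ agree up to a factor $2$. By a covering argument, \eqref{B1}--\eqref{B3} hold on $B_2$ with $CK$ in place of $K$. Also $M\in\cM$ on $B_2$.

From now on norms are taken over $B_2$. Proposition \ref{local}(a), \eqref{free} and the embedding $H^4_\xi\subset W^{2,\infty}_\xi$ give, after rescaling,
\begin{equation}\label{init}
\|\nabla g(t_0)\|_{H^3X_+}\le C\eta .
\end{equation}
The errors will be measured by
\[
\Xi=\eta+(K\eta)^2+KT_0^{-\delta/2}.
\]
Since $\kappa=1-\delta$, a source term with $\|\jap w^{-1}R_2\|_X\le CKT^{-2}\Theta$ satisfies
\begin{equation}\label{key}
\int_{t_0}^\infty T^{1+\delta}\|\jap w^{-1}R_2\|_X^2\,dt\le CK^2\int_{t_0}^\infty T^{-1-\delta}dt\le CK^2T_0^{-\delta}.
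\end{equation}

\begin{lemma}[The moments]\label{mom}
We have
\begin{gather}
\|\nabla g\|_{H^2X_+}\le CK\eta,\qquad\int_{t_0}^t\lambda\|\nabla g\|_{H^2V_+}^2\le C_S(K\eta)^2\Theta(t),\label{dg}\\
\|\partial_tU\|_{H^2}+\|\cT M\|_{H^2X_+}\le CKT^{-2},\qquad\|\partial_tU\|_{H^3}+\|\cT M\|_{H^3X_+}\le CKT^{-2}\Theta,\label{TM}\\
|U(t,z)-U(t_0,z)|\le CK/T_0,\qquad\|\nabla U\|_{H^2}+\|\nabla M\|_{H^2V_{5d_0}}\le C\Xi .\label{Uimp}
\end{gather}
In particular, \eqref{slow} holds when $t_0$ is large.
\end{lemma}

\begin{proof}
The Maxwellian $M$ is a smooth function of $U$ with values in $V_{5d_0}$, and $H^2$ and $H^3$ are algebras. So $\|\nabla M\|_{H^2V_{5d_0}}\le C\|\nabla U\|_{H^2}$. With \eqref{B1} and \eqref{B2}, this gives \eqref{dg}. Together with \eqref{B3}, it gives $\|\nabla g\|_{H^3X_-}\le CK\eta\Theta$. Now \eqref{TM} follows from \eqref{Ueq} and the chain rule. Integrating \eqref{TM} in time and using \eqref{init} gives \eqref{Uimp}.
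\end{proof}

\begin{lemma}[The undifferentiated solution]\label{zero}
We have
\[
\|g\|_{L^\infty X_+}\le C,\qquad\int_{t_0}^{\min(t,t_S)}\lambda\|g\|_{L^\infty V_+}^2\le C_S .
\]
On $I=[t_S,t]$,
\begin{equation}\label{ksmall}
\|k\|_{Z^2_+}+\|\Theta k\|_{Z^2_-}\le C\delta_1 .
\end{equation}
\end{lemma}

\begin{proof}
For Hilbert-valued functions, $\|h\|_{L^\infty}+\|h\|_{H^2}\le C\|h|_{z=0}\|+C\|\nabla h\|_{H^1}$. By \eqref{B2}, \eqref{dg} and $K\eta\le\delta_1$, it therefore suffices to prove the bounds at $z=0$. There
\[
\partial_tg=\lambda Q(g,g)+R_2,\qquad R_2=-\eta^{-1}T^{-2}w\cdot\nabla g,\qquad\|\jap w^{-1}R_2\|_{X_+}\le CKT^{-2}.
\]

Let $\bar g(\tau)$ be the homogeneous solution with datum $g_{\rm free}(t_0,0)\in\cG$. It is Schwartz and bounded in $X_{5d_0}$, so by interpolation its derivatives lie in $X_{4d_0}$. Lemma \ref{coer} gives $\int_0^S\|\bar g\|_{V_{4d_0}}^2d\tau\le C_S$. The difference $e=g-\bar g$ solves
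\[
\partial_te=\lambda\big(Q(\bar g,e)+Q(e,e)+Q(e,\bar g)\big)+R_2 .
\]
While $\|e\|_{X_+}$ is small, Lemmas \ref{coer} and \ref{known}(i) and \eqref{absorb} give
\[
\frac d{dt}\|e\|_{X_+}^2+c\lambda\|e\|_{V_+}^2\le C\big(\lambda+\lambda\|\bar g\|_{V_+}^2+T^{-1-\delta}\big)\|e\|_{X_+}^2+CT^{1+\delta}\|\jap w^{-1}R_2\|_{X_+}^2 .
\]
By Proposition \ref{local}(a) and \eqref{key}, on $[t_0,t_S]$,
\[
\|e\|_{X_+}^2+\int\lambda\|e\|_{V_+}^2\le C_S\big(C(t_0)\eps+K^2T_0^{-\delta}\big).
\]
The right side is as small as we wish. This proves the bounds for $t\le t_S$, and Proposition \ref{hom} gives $\|k(t_S)\|_{X_+}\le2\delta_1$.

For $t\ge t_S$, apply \eqref{lin2} to $k$ with $R_1=Q(k,k)$ and source $R_2-\partial_tM$. Let $\mathcal Z$ be the $Z_+$ norm of $k$ at $z=0$. Then
\[
\mathcal Z^2\le C\big(\delta_1^2+\mathcal Z^4+K^2T_0^{-\delta}\big).
\]
By continuity, $\mathcal Z\le C\delta_1$. This also bounds $g=M+k$.

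Finally apply \eqref{lin2} in $X_-$ to $\Theta k$. Since $\dot\Theta=\lambda$, we now have $R_1=Q(k,\Theta k)+k$. The first term is absorbed because $\|k\|_{X_-}\le C\delta_1$. The second is bounded by \eqref{pm} and the estimate for $\mathcal Z$. The source $\Theta(R_2-\partial_tM)$ is covered by \eqref{key}.
\end{proof}

For $1\le|\alpha|\le4$, the function $h=\zeta\partial_z^\alpha g$ solves
\begin{equation}\label{heq}
\cT h=\lambda\big(Q(g,h)+Q(h,g)+\zeta\mathcal C_\alpha\big)+\eta^{-1}T^{-2}(w\cdot\nabla\zeta)\partial_z^\alpha g,
\end{equation}
where
\[
\mathcal C_\alpha=\sum_{0<\beta<\alpha}\binom\alpha\beta Q(\partial_z^\beta g,\partial_z^{\alpha-\beta}g).
\]
Lemma \ref{known}(i) and the Sobolev product rule give $\|\mathcal C_\alpha\|_{L^2V_\pm'}\le C\|\nabla g\|_{H^2X_\pm}\|\nabla g\|_{H^2V_\pm}$. So by \eqref{dg},
\begin{equation}\label{comm}
\int_{t_0}^t\lambda\|\mathcal C_\alpha\|_{L^2V_\pm'}^2\le C_S(K\eta)^4\Theta(t).
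\end{equation}
The last term of \eqref{heq} is covered by \eqref{key}. This holds in $X_+$ for $|\alpha|\le3$, by \eqref{dg}, and in $X_-$ for $|\alpha|=4$, by \eqref{B3}.

\begin{lemma}[Derivatives before relaxation]\label{before}
On $I=[t_0,\min(t,t_S)]$,
\[
\sum_{1\le|\alpha|\le3}\big(\|\zeta\partial_z^\alpha g\|_{Z^0_+}+\|\zeta\partial_z^\alpha k\|_{Z^0_+}\big)+\|\zeta\nabla^4g\|_{Z^0_-}\le C_S\Xi .
\]
\end{lemma}

\begin{proof}
Test \eqref{heq} with $h$, in $X_+$ if $|\alpha|\le3$ and in $X_-$ if $|\alpha|=4$. Lemma \ref{coer} applies to $G=g$, by Lemma \ref{zero} and because $M\in\cM$. The term $Q(h,g)$ gives the Gr\"onwall coefficient $C\lambda\|g\|_{L^\infty V_+}^2$, whose integral is at most $C_S$. Here $\Theta=1$, so \eqref{init}, \eqref{key} and \eqref{comm} give the bounds for $g$. Those for $k=g-M$ follow from \eqref{Uimp}.
\end{proof}

\begin{lemma}[Derivatives after relaxation]\label{after}
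Put $\Xi'=C_S\Xi+C\delta_1K\eta$. On $I=[t_S,t]$,
\begin{gather}
\sum_{1\le|\alpha|\le3}\|\zeta\partial_z^\alpha k\|_{Z^0_+}+\sum_{1\le|\alpha|\le2}\|\Theta\zeta\partial_z^\alpha k\|_{Z^0_-}\le\Xi',\label{low}\\
\Theta(t)^{-1}\|\zeta\nabla^4g(t)\|_{L^2X_-}^2+\int_{t_S}^t\lambda\Theta^{-2}\|\zeta\nabla^4g\|_{L^2V_-}^2\le\Xi'^2\,\Theta(t).\label{top}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma \ref{linear} three times with $t_1=t_S$. The data at $t_S$ are bounded by Lemma \ref{before}.

\emph{Orders one to three.} By \eqref{keq}, the function $h=\zeta\partial_z^\alpha k$ has vanishing moments and solves the equation of Lemma \ref{linear} with
\[
R_1=\zeta\big([\partial_z^\alpha,\cL_M]k+\partial_z^\alpha Q(k,k)\big),\qquad R_2=-\zeta\partial_z^\alpha\cT M+\eta^{-1}T^{-2}(w\cdot\nabla\zeta)\partial_z^\alpha k .
\]
Each term of $R_1$ is a product of a derivative of $\nabla M$ or $\nabla k$ with a derivative of $k$, and these two derivatives have total order at most $2$. By \eqref{both} and Lemma \ref{known}(i),
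\begin{equation}\label{R1}
\|R_1\|_{L^2V_\pm'}\le C\big(\|\nabla M\|_{H^2V_{5d_0}}+\|\nabla k\|_{H^2X_\pm}\big)\|k\|_{H^2V_\pm}+C\|k\|_{H^2X_\pm}\|\nabla k\|_{H^2V_\pm}.
\end{equation}
By \eqref{B1}, \eqref{B2} and \eqref{ksmall}, we get $\int\lambda\|R_1\|_{L^2V_+'}^2\le C(\delta_1K\eta)^2$. By \eqref{TM} and \eqref{B2}, the term $R_2$ is covered by \eqref{key}. Now \eqref{lin2} bounds the first sum in \eqref{low}.

\emph{Decay at orders one and two.} The function $\Theta h$ solves the same equation with $\Theta R_1+h$ and $\Theta R_2$. We work in $X_-$. In \eqref{R1}, put the factor $\Theta$ on $k$ and use the second bound in \eqref{ksmall}. The extra term $h$ is bounded by \eqref{pm} and the previous step. For $|\alpha|\le2$, the first bound in \eqref{TM} and \eqref{B2} show that $\Theta R_2$ is covered by \eqref{key}. So \eqref{lin2} bounds the second sum in \eqref{low}.

\emph{Order four.} Write $g=M+k$ in \eqref{heq}. Then $h=\zeta\partial_z^\alpha g$ solves the equation of Lemma \ref{linear} with
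\[
R_1=Q(k,h)+Q(h,k)+\zeta\mathcal C_\alpha .
\]
By \eqref{ksmall} and \eqref{B3},
\begin{align*}
\int_{t_S}^t\lambda\|Q(k,h)\|_{L^2V_-'}^2&\le C\sup_I\|\Theta k\|_{L^\infty X_-}^2\int_{t_S}^t\lambda\Theta^{-2}\|h\|_{L^2V_-}^2\le C(\delta_1K\eta)^2\Theta(t),\\
\int_{t_S}^t\lambda\|Q(h,k)\|_{L^2V_-'}^2&\le C\sup_I\big(\Theta^{-2}\|h\|_{L^2X_-}^2\big)\int_{t_S}^t\lambda\|\Theta k\|_{L^\infty V_-}^2\le C(\delta_1K\eta)^2 .
\end{align*}
With \eqref{comm} and \eqref{key}, this gives $\mathcal R(t)\le\Xi'^2\Theta(t)$. Now \eqref{lin1} yields \eqref{top}.
\end{proof}

\section{Putting everything together}\label{s.together}

\begin{proof}[Proof of Theorem \ref{boot}]
Recall that $\zeta=1$ on $B_1$. By Lemmas \ref{mom}, \ref{before} and \ref{after}, the bounds \eqref{B1}--\eqref{B3} hold with $K\eta$ replaced by
\[
C\delta_1K\eta+C_S\big(\eta+(K\eta)^2+KT_0^{-\delta/2}\big).
\]
Choose $\delta_1$ with $C\delta_1\le\frac18$. This determines $S$ and $C_S$. Take $K=8C_S$, then $\eta$ with $C_SK\eta\le\frac18$, and then $t_0$ with $C_ST_0^{-\delta/2}\le\eta/8$. The displayed quantity is then at most $K\eta/2$.

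By \eqref{Uimp} and Proposition \ref{local}(a), the left side of \eqref{B0} is at most $CK/T_0+C(t_0)\eps^{1/2}$. This is below $c_0/4$ for large $t_0$ and small $\eps$. The other smallness conditions used in Section \ref{s.err} are compatible with this order of choices.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}

(i) By Proposition \ref{local}(a) and \eqref{init}, we have $t_{\max}>t_0$, and the improved bootstrap bounds hold at $t=t_0$. For a regular solution, \eqref{hardy} and Lemma \ref{known}(i) show that the bootstrap quantities are continuous in $t$, uniformly in $\xi_0$. By Theorem \ref{boot}, the bounds hold on all of $[t_0,t_{\max})$.

If $t_{\max}$ were finite, then \eqref{B0}, \eqref{dg} and Lemma \ref{zero} would exclude both alternatives in Proposition \ref{local}(b). Hence $t_{\max}=\infty$. The solution is smooth in $(\xi,w)$ because it is regular, and smooth in $t$ by the equation.

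(ii) Take $\xi_0=\xi$ and $z=0$. By \eqref{TM}, $U(t)$ has a limit $U_\infty(\xi)$, and $|U(t)-U_\infty|\le CK/T$. The convergence is uniform in $\xi$, so $U_\infty$ is continuous. Let $M_\xi\in\cM$ be the Maxwellian with these moments. Lemma \ref{zero} gives, for $t\ge t_0$,
\[
\|g-M_\xi\|_{X_{d_0}}\le C\Theta^{-1}+CKT^{-1}.
\]
Both $\Theta$ and $T$ are at least a fixed multiple of $1+\eps\omega(\xi)t^\kappa$. For $t\le t_0$ the claim follows from Proposition \ref{local}(a), since $\eps T_0^\kappa\le1$.

(iii) By (ii) and dominated convergence, $F(t)\to\eps\omega(\xi)M_\xi(w)$ in $L^1(d\xi\,dw)$. The point $(x+tv,v)$ corresponds to $w=v-x$ and $\xi=v-w/T$. The function $\eps\omega(\xi)M_\xi(w)$, evaluated there, converges pointwise to $f_\infty$. It is dominated by $C\eps\omega(v)e^{-c|w|^2}$. This proves the convergence in $L^1$.

Finally, $\Ff(t,\xi,w)=\fin(\xi-w,\xi)+O(T^{-1}\eps\omega(\xi)e^{-c|w|^2})$. So $U_\infty(\xi)$ differs from $U[\fin(\xi-\cdot,\xi)]/(\eps\omega(\xi))$ by at most $CK/T_0+C(t_0)\eps^{1/2}$. The constant $K$ does not depend on $t_0$, and $t_0$ can be taken arbitrarily large as $\eps\to0$. This proves the last assertion. \qed

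\end{document}
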